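\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\vir{\mathrm{vir}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Linear series with moving ramification in every genus}
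\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas, in every genus, for the weighted and unweighted numbers of pencils on a general pointed curve with prescribed ramification at fixed and moving points. Lian found such formulas in genus 1 and left higher genus open. We determine when the number of covers is positive, and deduce that Lian's duality has no affine analogue in higher genus. These results come from one formula for linear series of arbitrary rank, in which each handle of the curve contributes a Hessian determinant. In higher rank the formula gives a virtual number, which we prove to be enumerative in an explicit range of degrees.
\end{abstract}

\maketitle

\section{Introduction}

\begin{question}\label{q}
Fix a general point $(C,p_1,\ldots,p_n)$ of $\cM_{g,n}$, with $2g-2+n>0$, and integers $d,d_1,\ldots,d_{n+m}\ge2$ satisfying
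\begin{equation}\label{num1}
\sum_{i\le n}(d_i-1)+\sum_{j>n}(d_j-2)=2d-g-2.
\end{equation}
In how many ways can one choose further points $p_{n+1},\ldots,p_{n+m}$, with all the $p_i$ distinct, and a degree $d$ map $C\to\bP^1$, modulo $PGL_2$, whose ramification index at every $p_i$ is at least $d_i$?
\end{question}

Equation \eqref{num1} says that the expected dimension is zero. The answer vanishes for $m>3g$. For $m<3g$, adjoining $3g-m$ moving points with $d_j=2$ multiplies it by $(3g-m)!$, see \cite[\S2.2]{lian}. We therefore take $m=3g$ and write $N^g=N^g_{d_1,\ldots,d_{n+3g}}$ for the answer.

The question was posed in this generality by Lian \cite{lian}, after special cases had been treated by Harris--Mumford \cite{hm}, Harris \cite{harris}, Logan \cite{logan}, Osserman \cite{osserman}, and Farkas--Moschetti--Naranjo--Pirola \cite{fmnp}. Lian obtained closed formulas for $g=n=1$. In general he expressed $N^g$ as a sum over limit linear series on a comb curve, and he left open the problem of finding formulas like his genus 1 formulas when $g\ge2$. Later work has treated variants: equivariant covers \cite{lm}, and covers with several marked points in one fiber \cite{cl,mueller}.

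Our first two theorems solve Lian's problem. Put
\[
\chi_a=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad D=q\frac{d}{dq},
\]
and let $[\,\cdot\,]$ denote extraction of a coefficient.

\begin{thm}\label{main}
For all $g$ and $n$, the number $N^g$ is equal to:
\begin{enumerate}
\item[(a)] the constant term of the Laurent polynomial
\[
-\frac{g!\,(2g)!}{2}\,(q-q^{-1})^{2-2g}\prod_{i\le n}\chi_{d_i}\cdot[z^g]\prod_{j>n}\left(D\chi_{d_j}+zD^2\chi_{d_j}\right);
\]
\item[(b)] the piecewise polynomial \eqref{explicit} in the $d_i$, which has degree at most $9g+n-3$ and whose walls are among the hyperplanes $\sum\pm d_i=0$.
\end{enumerate}
\end{thm}

For $g=n=1$, integration by parts turns (a) into the constant term of $\prod_{i=1}^4D\chi_{d_i}$, which is \cite[Theorem 1.3(b)]{lian}.

Lian's weighted count $\widetilde N^g$ allows base points. It enumerates the tuples $(V,p_{n+1},\ldots,p_{n+3g})$ with the $p_i$ distinct, where $V$ is a degree $d$ pencil whose two vanishing orders at $p_i$ have sum at least $d_i$. The orders are then $(b_i,d_i-b_i)$ for some $b_i$. The weight of the tuple is the product over $i$ of the numbers of standard Young tableaux of shape $(d_i-b_i-1,b_i)$.

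\begin{thm}\label{weighted}
Let $\mathsf e_l$ be the $l$-th elementary symmetric function of the $3g$ numbers $d_j-2$, $j>n$. Then
\[
\widetilde N^g=\frac{g!}{d!}\prod_{j>n}(d_j-1)\sum_{l=0}^{\min(g,d-1)}(-1)^l\,\frac{(3g-l)!}{(g-l)!}\,\frac{(2l+1)!}{l!}\,\frac{(2d-2l-2)!}{(d-l-1)!}\,\mathsf e_l.
\]
\end{thm}

This answers \cite[Question 2]{lian}, and for $g=n=1$ it reduces to \cite[Theorem 1.2]{lian}.

Lian also discovered that for $g=n=1$ the count is invariant under $d_i\mapsto d+2-d_i$, and raised the question of an analogue in higher genus. There is no affine one.

\begin{thm}\label{existence}
\quad
\begin{enumerate}
\item[(a)] We have $N^g>0$ if and only if $d_i\le d$ for all $i$.
\item[(b)] Suppose that $n+3g\ge5$. Let $P$ be the set of vectors $(d_i)$ for which $N^g>0$, with $d$ determined by \eqref{num1}. Every affine transformation of $\mathbb R^{n+3g}$ carrying $P$ onto itself is a permutation of the coordinates.
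\end{enumerate}
\end{thm}

Existence results like (a) were proved by Knutsen--Torelli \cite{kt} when the adjusted Brill--Noether number is at least $-g$. Here it is $-3g$.

We deduce these results from a formula for linear series of any rank $r\ge1$. Let $m\ge0$ be arbitrary, and let $\lambda_1,\ldots,\lambda_{n+m}$ be non-empty partitions with at most $r+1$ parts such that
\begin{equation}\label{num}
\sum_{i\le n}|\lambda_i|+\sum_{j>n}(|\lambda_j|-1)=\rho:=g+(r+1)(d-g-r).
\end{equation}
A \emph{solution} is a tuple $(V,p_{n+1},\ldots,p_{n+m})$, with all the $p_i$ distinct, where $V$ is a $g^r_d$ on $C$ satisfying the Schubert condition $\lambda_i$ at every $p_i$. We will embed the set of solutions in a projective scheme, by replacing colliding Schubert conditions with their limits. This yields a virtual number $N^{\vir}$ of solutions in the tradition of de Jonqui\`eres (Definition \ref{virdef}).

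Write Schubert classes on $\Gr(r+1,d+1)$ as Schur polynomials $\sigma_\lambda=s_\lambda(y_1,\ldots,y_{r+1})$, and let $D_a=y_a\,\partial/\partial y_a$. To a symmetric polynomial $F$ we attach the symmetric polynomial
\[
\cH(F)=\prod_{a<b}\left(\frac{D_aF-D_bF}{y_a-y_b}\right)^2\cdot\det\Big((D_a-D_{a+1})(D_b-D_{b+1})F\Big)_{1\le a,b\le r}.
\]

\begin{thm}\label{allranks}
\quad
\begin{enumerate}
\item[(a)] For all $g,r,d$ and $\lambda_i$ as above,
\[
N^{\vir}=[u_{n+1}\cdots u_{n+m}]\int_{\Gr(r+1,d+1)}\sigma_{\lambda_1}\cdots\sigma_{\lambda_n}\cdot\cH\Big(\sigma_1+\sum_{j>n}u_j\sigma_{\lambda_j}\Big)^g.
\]
\item[(b)] Let $\cI$ be the set of indices $i$ with $i>n$ or $|\lambda_i|\ge2$. Suppose that
\[
r=1\qquad\text{or}\qquad d\ge2g+r+1+\sum_{i\in\cI}(|\lambda_i|+r).
\]
Then there are exactly $N^{\vir}$ solutions, and each has ramification exactly $\lambda_i$ at $p_i$.
\end{enumerate}
\end{thm}

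Since $\cH(\sigma_1)=\sigma_{1^r}$, the case $m=0$ is the classical formula of Castelnuovo and Eisenbud--Harris. The case $(n,m)=(0,1)$ is the count made by Farkas--Tarasca \cite{ft}. Some hypothesis in (b) is necessary, since for $r=2$ there can be infinitely many solutions (Remark \ref{fail}). We do not claim that the bound on $d$ is sharp.

For pencils, Theorem \ref{main}(a) could also be reached by summing Lian's degeneration formula with the help of \eqref{handle} below. Our proof does not degenerate the curve, and Lian's formulas enter only in Theorem \ref{existence}. Limits of colliding Schubert conditions were studied by Eisenbud--Harris \cite{eh} and Speyer \cite{speyer}. We find the class of the resulting family by Rim\'anyi's method of restriction equations \cite{rimanyi}, with an injectivity argument of Atiyah--Bott \cite{ab}. Its expansion over diagonals is modeled on Kazarian's multisingularity formulas \cite{kazarian}. Powers of a Hessian arise in a similar way in \cite{mo,tw}.

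After preliminaries in \S\ref{prelim}, we prove the two parts of Theorem \ref{allranks} in \S\ref{virtual} and \S\ref{enum}. We specialize to pencils in \S\ref{pencils}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
We work over $\bC$, with rational coefficients in Chow rings and cohomology. We put $k=r+1$ and $\delta(y)=\prod_{a<b}(y_a-y_b)$ for $y=(y_1,\ldots,y_k)$.

If a linear series $V$ has vanishing orders $a_0<\cdots<a_r$ at $p$, its \emph{ramification} there is the partition $(a_r-r,\ldots,a_1-1,a_0)$. It \emph{satisfies the condition $\lambda$} at $p$ if this partition contains $\lambda$. The size of the partition is the \emph{weight} of $V$ at $p$, and equals the multiplicity of $p$ in the Wronskian divisor $\Wr(V)$. By the Pl\"ucker formula, $\deg\Wr(V)=\rho+(k^2-1)g$.

\subsection{Numerology}
The following is standard, compare \cite[\S2.2]{lian}.

\begin{lem}\label{hurwitz}
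Let $(C,p_1,\ldots,p_n)$ be general, and consider non-constant maps $f:C\to\bP^1$ of degree at most $d$, modulo $PGL_2$.
\begin{enumerate}
\item[(a)] Every such map has at least $3g$ ramification points other than $p_1,\ldots,p_n$.
\item[(b)] The scheme of maps with prescribed ramification indices at $p_1,\ldots,p_n$ and at $3g$ further distinct points, and with no other ramification, is finite and reduced.
\end{enumerate}
\end{lem}

\begin{proof}
Consider maps from a varying curve with $n+s$ distinct marked points, with prescribed indices at these points and no other ramification. By the Riemann existence theorem, the images of the marked points are local coordinates on the moduli space of such maps. After dividing by $PGL_2$ we get a smooth stack of dimension $n+s-3$. It can dominate $\cM_{g,n}$ only if $s\ge3g$. When $s=3g$, generic smoothness gives (b).
\end{proof}

\subsection{Schubert calculus}
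Define a linear map $\phi:\bQ[y_1,\ldots,y_k]\to\bQ[\xi_1,\ldots,\xi_k,\psi]$ by
\[
\phi(y_1^{c_1}\cdots y_k^{c_k})=\prod_{a=1}^k\xi_a(\xi_a+\psi)\cdots(\xi_a+(c_a-1)\psi).
\]
For symmetric $f$, put $\Phi(f)=\phi(\delta f)/\delta(\xi)$. This is a polynomial, symmetric in $\xi$, and $\Phi(1)=1$. Up to a change of variables, the $\Phi(s_\mu)$ are the shifted Schur polynomials of \cite{oo}.

Let $S$ be a vector bundle of rank $k$, and let $x=(x_1,\ldots,x_k)$ be the Chern roots of $S^\vee$. Let $J_M\to\cdots\to J_1\to J_0=0$ be surjections of vector bundles, where $\ker(J_{c+1}\to J_c)$ is a line bundle of class $\ell+c\psi$. For a partition $\mu$ with at most $k$ parts and $\mu_1+r\le M$, let $\Omega_\mu\subset\Hom(S,J_M)$ be the locus where the kernel of $S\to J_{\mu_b+k-b}$ has dimension at least $b$, for $b=1,\ldots,k$. Its fibers are matrix Schubert varieties. They are reduced and irreducible of codimension $|\mu|$, see \cite{fulton}. The Kempf--Laksov formula \cite{kl} can be written
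\begin{equation}\label{kl}
[\Omega_\mu]=\Phi(s_\mu)(x+\ell,\psi),\qquad x+\ell:=(x_1+\ell,\ldots,x_k+\ell).
\end{equation}
Indeed, $\Omega_\mu$ is the birational image of the locus of flags $S_\bullet\subset S$ for which every $S_b\to J_{\mu_b+k-b}$ vanishes. That locus has class $\prod_b\prod_{0\le c<\mu_b+k-b}(x_b+\ell+c\psi)$, and pushing forward means antisymmetrizing and dividing by $\delta(x)$.

Condition \eqref{num} implies $\rho\ge0$, so $G=G^r_d(C)$ is smooth and projective of dimension $\rho$, see \cite[Chapter V]{acgh}. Let $\cL$ be a normalized Poincar\'e bundle and let $S$ be the tautological rank $k$ bundle on $G$. In the cohomology of $C\times\Pic^d(C)$ we have \cite[VIII.2]{acgh}
\begin{equation}\label{poincare}
c_1(\cL)=d\eta+\gamma,\qquad \eta^2=\eta\gamma=0,\qquad\gamma^2=-2\eta\theta.
\end{equation}
Here $\eta$ is the class of a point of $C$, the class $\gamma$ has K\"unneth type $(1,1)$, and $\int_{\Pic}\theta^g=g!$. We write $\Res_x$ for the coefficient of $(x_1\cdots x_k)^{-1}$.

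\begin{lem}\label{integral}
For a polynomial $f(x,\theta)$ which is symmetric in $x$,
\[
\int_Gf=\frac{(-1)^{\binom k2}}{k!}\int_{\Pic}\Res_x\ f\,\delta(x)^2\prod_{a=1}^kx_a^{g-d-1}e^{\theta/x_a}.
\]
For $g=0$ this is the usual formula for integrals over $\Gr(k,d+1)$.
\end{lem}

\begin{proof}
Let $E$ be an effective divisor of large degree on $C$. Then $G$ is the zero scheme of a regular section of $S^\vee\otimes\pr_*(\cL(E)|_E)$ on the Grassmann bundle $\Gr(k,\pr_*\cL(E))$. The bundle $\pr_*(\cL(E)|_E)$ has trivial Chern classes, so $[G]=\prod_ax_a^{\deg E}$. The bundle $\pr_*\cL(E)$ has rank $d+\deg E-g+1$ and total Chern class $e^{-\theta}$. For these facts see \cite[IV.3, VII.2, VII.4]{acgh}. Now apply the push-forward formula for a Grassmann bundle.
\end{proof}

\section{The virtual count: Proof of Theorem \ref{allranks}(a)}\label{virtual}

\subsection{Outline of proof}
Put $\nu=n+m$. We first let all $\nu$ points move, and take the closure $Z$ of the locus where they are distinct and the Schubert conditions hold. This is done on a stack which records only a finite neighborhood of the points. There a class is determined by its restrictions to the diagonal strata, and the restrictions of $[Z]$ are given by the Littlewood--Richardson rule. It follows that $[Z]$ is a sum of diagonals multiplied by cumulants of $\Phi$. On a fixed curve only two terms of each cumulant survive. We compute them by Laplace's method, and a change of variables then gives the theorem.

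\subsection{Colliding Schubert conditions}
Fix $M\ge k+\sum|\lambda_i|$. Over $U=\mathbb A^\nu$, with coordinates $z_i$, consider the algebra $A=\cO_U[z]/\prod_i(z-z_i)^M$. Let $\cB$ be the stack of tuples $(T,p_1,\ldots,p_\nu,L,S)$, where:
\begin{itemize}
\item $T$ is a finite scheme over the base with sections $p_i$, which locally on the base is a pullback of $\Spec A$ with its sections $z=z_i$;
\item $L$ is a line bundle on $T$, and $S$ is a rank $k$ vector bundle on the base.
\end{itemize}
If $w$ is any algebra generator of a pullback of $A$, with values $w_i$ along the sections, then its characteristic polynomial is $\prod_i(X-w_i)^M$. Hence $U\times_\cB U$ parametrizes a point of $U$, a generator of $A$, a unit of $A$, and an element of $GL_k$. This is an open subset of a vector bundle over $U$, so $\cB$ is a smooth algebraic stack with atlas $U$. Automorphism groups act faithfully on the vector bundle $H^0(\cO_T)\oplus H^0(L)\oplus S$, so its frame bundle is an algebraic space. Thus $\cB$ is a quotient stack, and we may use the intersection theory of \cite{eg,kresch}.

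For a set partition $\pi$ of $\{1,\ldots,\nu\}$, let $\Delta_\pi\subset\cB$ be the smooth closed substack where the points in each block coincide. Let $\Delta_\pi^\circ\subset\Delta_\pi$ be the open part where there are no other coincidences. For a block $B\in\pi$, let $\ell_B$ and $\psi_B$ be the first Chern classes on $\Delta_\pi$ of $p_i^*L$ and $p_i^*\Omega_T$, for any $i\in B$. The normal bundle of $\Delta_\pi$ has top Chern class
\begin{equation}\label{euler}
\prod_{B\in\pi}(-\psi_B)^{|B|-1}.
\end{equation}

\begin{lem}\label{injective}
The restriction map $A^*(\cB)\to\prod_\pi A^*(\Delta_\pi^\circ)$ is injective.
\end{lem}

\begin{proof}
The smooth stack $\Delta_\pi^\circ$ has one point, at which $T=\coprod_B\Spec\bC[z]/z^{M|B|}$. So it is the classifying stack of the automorphism group of this point. That group is an extension of $GL_k\times\prod_B\mathbb G_m^2$ by a unipotent group, where the two factors $\mathbb G_m$ scale $L$ and $z$. Hence $A^*(\Delta^\circ_\pi)$ is the polynomial ring in the $c_a(S)$, $\ell_B$ and $\psi_B$. In particular \eqref{euler} is not a zero divisor.

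Add the strata one at a time, in order of decreasing number of blocks. Suppose that a class restricts to zero on all strata, and vanishes on the open union of the strata already added. By excision, on the next union it is the push-forward of a class $\alpha$ on the new stratum. By the self-intersection formula, $\alpha$ is annihilated by \eqref{euler}. Thus $\alpha=0$.
\end{proof}

Let $\cX=\Hom(S,H^0(T,L))$. This is a vector bundle over $\cB$, so $A^*(\cX)=A^*(\cB)$. The jets of $L$ at $p_i$ define loci $\Omega_\mu(p_i)\subset\cX$ as in \eqref{kl}. Where the $p_i$ are distinct, the Chinese remainder theorem shows that $\bigcap_i\Omega_{\lambda_i}(p_i)$ is fiberwise a product of matrix Schubert varieties. Let $Z\subset\cX$ be the closure of this locus. It is irreducible of codimension $\sum|\lambda_i|$.

\begin{lem}\label{restrict}
Over $\Delta_\pi^\circ$, every point of $Z$ satisfies, for each $B\in\pi$, some Schubert condition of size $\sum_{i\in B}|\lambda_i|$ at the point corresponding to $B$. Moreover,
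\[
[Z]\big|_{\Delta_\pi^\circ}=\prod_{B\in\pi}\Phi\Big(\prod_{i\in B}s_{\lambda_i}\Big)(x+\ell_B,\psi_B).
\]
\end{lem}

\begin{proof}
Over the atlas $U$, a point of $\cX$ is a $k$-tuple of polynomials in $z$ of degree less than $M\nu$. For $w\le M-k$, its Wronskian vanishes to order at least $w$ at $z_i$ if and only if it lies in $\Omega_\mu(z_i)$ for some $\mu$ of size $w$. (Dependent tuples have zero Wronskian and lie in $\Omega_{(w)}$.) Divisibility of the Wronskian by $\prod_i(z-z_i)^{|\lambda_i|}$ is a closed condition, so it holds on all of $Z$. This proves the first assertion.

It follows that $Z$ meets every fiber of $\cX$ properly. Over a point of $\Delta_\pi^\circ$, the intersection cycle is a combination of products $\prod_B\Omega_{\mu_B}$ with $|\mu_B|=\sum_{i\in B}|\lambda_i|$. We must find the coefficients. On the open subset of $U$ where points of different blocks stay apart, $A$ splits as a product over the blocks, and so do $\cX$ and $Z$. We may therefore assume that $\pi$ has one block, and write the cycle as $\sum_\mu c_\mu[\Omega_\mu]$.

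Since $U$ is an affine space, the $GL_k$-equivariant class of the intersection of $Z$ with a fiber does not depend on the fiber. By \eqref{kl} with $\ell=\psi=0$, it is $\prod_is_{\lambda_i}(x)$ on a general fiber and $\sum c_\mu s_\mu(x)$ on the special one. So $\sum c_\mu s_\mu=\prod_is_{\lambda_i}$. Applying \eqref{kl} on $\Delta^\circ_\pi$ completes the proof.
\end{proof}

We now return to $C$. On $G\times C^\nu$, take $T$ to be the divisor $M(p_1+\cdots+p_\nu)$ in $C$, and $L=\cL|_T$. It has the required local form: near a given $\nu$-tuple, take for $z$ a function which is \'etale at its points and separates the distinct ones. Evaluation of sections gives a morphism $G\times C^\nu\to\cX$, under which $\Delta_\pi$ pulls back transversely to the usual diagonal.

\begin{defn}\label{virdef}
Restrict this morphism to $G\times C^m$ by fixing $p_1,\ldots,p_n$. Let $\cZ\subset G\times C^m$ be the preimage of $Z$, and put $N^{\vir}=\int_{G\times C^m}[Z]$.
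\end{defn}

Where the $p_i$ are distinct, $\cZ$ is the scheme of solutions. By Lemma \ref{restrict},
\begin{equation}\label{wr}
\Wr(V)\ge\sum_i|\lambda_i|\,p_i\qquad\text{at every point of }\cZ.
\end{equation}
By \eqref{num}, the refined pullback of $[Z]$ is a zero-cycle class on $\cZ$, of degree $N^\vir$. If $\cZ$ is finite and reduced, then $N^{\vir}=\#\cZ$.

\subsection{The class of $Z$}
Let $F=s_1+\sum_{i=1}^\nu u_is_{\lambda_i}$, and define
\[
K=-\psi\log\Phi\big(e^{-(F-s_1)/\psi}\big)\in\bQ[\xi,\psi^{\pm1}][[u]].
\]
For non-empty $B\subset\{1,\ldots,\nu\}$, let $\kappa_B(\xi,\psi)$ be the coefficient of $\prod_{i\in B}u_i$ in $K$. Exponentiating $-K/\psi$ gives
\begin{equation}\label{cumulant}
\Phi\Big(\prod_{i\in B}s_{\lambda_i}\Big)=\sum_{\pi}\prod_{B'\in\pi}(-\psi)^{|B'|-1}\kappa_{B'},
\end{equation}
where $\pi$ runs over the set partitions of $B$.

The substitution $\xi_a=D_aF(y)$ is the identity modulo $u$, so it identifies $\bQ[\xi][[u]]$ with $\bQ[y][[u]]$. We use it to regard $y$ as a function of $\xi$ and $u$. Let $H$ be the matrix $(D_aD_bF)=(\partial\xi_b/\partial\log y_a)$. The quotients $\xi_a/y_a$, $\delta(\xi)/\delta(y)$ and $\det H/\prod y_a$ lie in $\bQ[y][[u]]$ and are congruent to $1$ modulo $u$.

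\begin{lem}\label{laplace}
The series $K$ contains no negative powers of $\psi$. Writing $K=K_0+\psi K_1+\cdots$, we have
\[
\frac{\partial K_0}{\partial u_i}=s_{\lambda_i}(y),\qquad
\frac{\partial K_0}{\partial\xi_a}=\log\frac{\xi_a}{y_a},\qquad
K_1=\log\frac{\delta(\xi)}{\delta(y)}+\frac12\log\frac{\det H}{\xi_1\cdots\xi_k}.
\]
\end{lem}

\begin{proof}
Each coefficient of $K$ is a Laurent polynomial in $\psi$ over $\bQ[\xi]$. It is therefore enough to find its behavior as $\psi\to0^+$, for distinct real numbers $\xi_a>0$. For small real $u_i\ge0$, put
\[
I(u)=\int_{\mathbb R^k}\delta(e^v)\,e^{-\Lambda(v)/\psi}\,dv,\qquad\Lambda(v)=F(e^v)-\sum_a\xi_av_a.
\]
By Euler's Gamma integral, $\phi(f)$ is the expectation of $f(e^v)$ under the probability measure proportional to $e^{-\Lambda/\psi}dv$ at $u=0$. Hence $K$ is the Taylor series at $u=0$ of $-\psi\log(I(u)/I(0))$.

Schur polynomials have non-negative coefficients, so $\Lambda$ is strictly convex and tends to $+\infty$ at infinity. Its minimum $\Lambda_{\min}$ is attained at $v=\log y$, where $D_aF(y)=\xi_a$, and its Hessian there is $H$. Laplace's method gives
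\[
I(u)=(2\pi\psi)^{k/2}e^{-\Lambda_{\min}/\psi}\left(\delta(y)(\det H)^{-1/2}+O(\psi)\right).
\]
This expansion may be differentiated in $u$. To see this, substitute $v=\log y+\sqrt\psi\,w$ and remove the factor $\psi^{k/2}e^{-\Lambda_{\min}/\psi}$. By convexity, the remaining integrand and each of its derivatives in $u$ and $\sqrt\psi$ are $O(e^{-c|w|})$ for some $c>0$, uniformly for small $u$ and $\psi$. So the remaining integral is a smooth function of $(u,\sqrt\psi)$, even in $\sqrt\psi$.

At $u=0$ we have $y=\xi$ and $H=\operatorname{diag}(\xi)$. Taking logarithms, we find that there are no negative powers of $\psi$, that $K_1$ is as stated, and that $K_0=\Lambda_{\min}(u)-\Lambda_{\min}(0)$. Finally, $\Lambda_{\min}$ is a critical value, so its derivatives in $u_i$ and $\xi_a$ are $s_{\lambda_i}(y)$ and $-\log y_a$.
\end{proof}

In particular, the $\kappa_B$ are polynomials, symmetric in $\xi$.

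\begin{prop}\label{class}
Let $\iota_\pi:\Delta_\pi\to\cB$ be the inclusion. In $A^*(\cB)$,
\[
[Z]=\sum_\pi\iota_{\pi*}\prod_{B\in\pi}\kappa_B(x+\ell_B,\psi_B).
\]
\end{prop}

\begin{proof}
Restrict the right side to a stratum $\Delta_\tau^\circ$. The term indexed by $\pi$ gives zero unless $\pi$ refines $\tau$. In that case it gives $\prod_{B\in\pi}(-\psi_B)^{|B|-1}\kappa_B$, by \eqref{euler}. By \eqref{cumulant} and Lemma \ref{restrict}, the sum of these is $[Z]|_{\Delta_\tau^\circ}$. Now apply Lemma \ref{injective}.
\end{proof}

\subsection{Proof of Theorem \ref{allranks}(a)}
Pull Proposition \ref{class} back to $G\times C^m$ and push it forward to $G$. A set partition contributes zero if some block contains two of the indices $1,\ldots,n$, because the fixed points are distinct. Otherwise it contributes a product over its blocks. A block containing one fixed index gives $\kappa_B(x,0)$. A block containing none gives
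\[
\int_C\kappa_B\big(x+d\eta+\gamma,\,(2g-2)\eta\big).
\]
Put $\partial=\sum_a\partial/\partial\xi_a$. By Taylor's formula and \eqref{poincare}, this integral is the coefficient of $\prod_{i\in B}u_i$ in $d\,\partial K_0-\theta\,\partial^2K_0+(2g-2)K_1$, evaluated at $\xi=x$. Summing over set partitions, we get
\[
N^{\vir}=[\mathbf u]\int_G\ \prod_{i\le n}\frac{\partial K_0}{\partial u_i}\cdot\exp\left(d\,\partial K_0-\theta\,\partial^2K_0+(2g-2)K_1\right).
\]
Here $\mathbf u=u_{n+1}\cdots u_{n+m}$, and from now on $u_1=\cdots=u_n=0$ and $\xi=x$.

Let $\one$ be the column vector of ones, and put $X=\prod x_a$ and $Y=\prod y_a$. By Lemma \ref{laplace}, the following hold in $\bQ[x^{\pm1}][[u]]=\bQ[y^{\pm1}][[u]]$:
\[
\partial K_0=\log\frac XY,\qquad\partial^2K_0=\sum_a\frac1{x_a}-\one^tH^{-1}\one.
\]
So the integrand is
\[
\prod_{i\le n}s_{\lambda_i}(y)\left(\frac XY\right)^d\left(\frac{\delta(x)}{\delta(y)}\right)^{2g-2}\left(\frac{\det H}{X}\right)^{g-1}\exp\Big(\theta\,\one^tH^{-1}\one-\sum_a\frac\theta{x_a}\Big).
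\]
When we apply Lemma \ref{integral}, the factors $e^{\pm\theta/x_a}$ cancel, and so do all powers of $X$. Integrating over $\Pic^d(C)$ leaves
\begin{equation}\label{almost}
N^{\vir}=[\mathbf u]\,\frac{(-1)^{\binom k2}}{k!}\Res_x\ \prod_{i\le n}s_{\lambda_i}(y)\,\frac{\delta(y)^2}{Y^d\det H}\left(\frac{\delta(x)^2}{\delta(y)^2}\,\det H\cdot\one^tH^{-1}\one\right)^g.
\end{equation}

Let $W$ be the matrix with columns $\mathbf e_1-\mathbf e_2,\ldots,\mathbf e_r-\mathbf e_{k},\mathbf e_k$, where the $\mathbf e_a$ are the standard basis vectors. Then $\det W=1$ and the last row of $W^{-1}$ is $\one^t$. By Cramer's rule, $\det H\cdot\one^tH^{-1}\one$ is the leading $r\times r$ minor of $W^tHW$. Thus the expression raised to the power $g$ in \eqref{almost} is $\cH(F)$. (This also shows that $\cH(F)$ is symmetric.)

Finally, we pass from $\Res_x$ to $\Res_y$. Since $x_a/y_a\equiv1$ modulo $u$, Jacobi's change of variables formula for formal residues applies \cite{gessel}. It multiplies the integrand by $\det(\partial x_b/\partial y_a)=\det H/Y$. We obtain
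\[
N^{\vir}=[\mathbf u]\,\frac{(-1)^{\binom k2}}{k!}\Res_y\ \prod_{i\le n}s_{\lambda_i}(y)\,\cH(F)^g\,\frac{\delta(y)^2}{Y^{d+1}}.
\]
By Lemma \ref{integral} in genus 0, this is the asserted integral over $\Gr(k,d+1)$.\qed

\section{Enumerativity: Proof of Theorem \ref{allranks}(b)}\label{enum}

It suffices to show that $\cZ$ is finite and reduced, and that at each of its points the $p_i$ are distinct and $V$ has weight exactly $|\lambda_i|$ at $p_i$.

\subsection{Rank one}
Take a point of $\cZ$. By \eqref{num} and \eqref{wr}, the divisor $R=\Wr(V)-\sum|\lambda_i|p_i$ is effective of degree $3g-m$. Let $f:C\to\bP^1$ be the map defined by $V$ after its base points are removed. Its ramification points lie in the support of $\Wr(V)$. By Lemma \ref{hurwitz}(a), the $m$ moving points and the $3g-m$ points of $R$ must all be distinct, different from $p_1,\ldots,p_n$, and ramified under $f$.

Thus $V$ has ramification exactly $\lambda_i=(a_i,b_i)$ at $p_i$. It has weight one, and hence no base point, at each point of $R$. The same is true in any infinitesimal deformation inside $\cZ$, and the reduced divisor $R$ deforms along with $V$. So the twist $V\mapsto V(-\sum b_ip_i)$ identifies $\cZ$, locally at our point, with one of the schemes of Lemma \ref{hurwitz}(b). Hence $\cZ$ is finite and reduced.\qed

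\subsection{Large degree}
Assume the stated bound on $d$. Then $G$ is a Grassmann bundle over $\Pic^d(C)$, and $H^0(L)\to H^0(L|_E)$ is surjective for every effective divisor $E$ of degree at most $d-2g+1$. A Schubert condition of size $w$ at $p$ depends only on the image of $V$ in $H^0(L|_{(w+r)p})$. Therefore, for any distinct points, the conditions of having weight at least $w_1,w_2,\ldots$ at them have codimension $\sum w_t$ in $G$, provided that
\[
\sum_t(w_t+r)\le\sum_{i\in\cI}(|\lambda_i|+r)+(2+r).
\]

Let $n_1$ be the number of indices outside $\cI$. These are the fixed points with $\lambda_i=(1)$, and we now let them vary. Let $\Gamma\subset G\times C^m$ be the closed locus where $R=\Wr(V)-\sum_{i\in\cI}|\lambda_i|p_i$ is effective. All fibers of $\Gamma\to C^m$ have dimension at most $\rho-\sum_{i\in\cI}|\lambda_i|=n_1-m$. Let $\Gamma'\subset\Gamma$ be the closed locus where one of the following happens:
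\begin{itemize}
\item two of the points $p_i$, $i\in\cI$, coincide;
\item $R$ contains one of these points;
\item $R$ has a multiple point elsewhere.
\end{itemize}
The first is a divisorial condition on $C^m$. The second raises one weight by 1. The third imposes weight 2 at one additional moving point. So $\dim\Gamma'<n_1$.

Let $\Gamma_\lambda\subset\Gamma\setminus\Gamma'$ be the subscheme defined by the conditions $\lambda_i$, $i\in\cI$. On it the ramification at $p_i$ is exactly $\lambda_i$. By surjectivity of evaluation and smoothness of Schubert cells, $\Gamma_\lambda$ is smooth of dimension $n_1$.

Consider the incidence scheme in $\Gamma\times C^{n_1}$ defined by $R\ge\sum_{i\notin\cI}p_i$. It is finite over $\Gamma$, so its part over $\Gamma'$ does not dominate $C^{n_1}$. Its part over $\Gamma_\lambda$ is \'etale over $\Gamma_\lambda$, hence smooth of dimension $n_1$, and so has finite and reduced general fiber over $C^{n_1}$. For general $(p_i)_{i\notin\cI}$, the inequality \eqref{wr} now shows that $\cZ$ avoids $\Gamma'$ and is equal to this fiber. As $R$ is reduced there, all the weights are exact.\qed

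\begin{rem}\label{fail}
Take $g=n=1$, $r=2$, $d=6$, $m=4$, with $\lambda_1=\cdots=\lambda_4=(2,1)$ and $\lambda_5=(2)$. Then \eqref{num} holds, with $\rho=10$. There are infinitely many simply ramified pencils $V$ of degree 3 on $C$ which are ramified at $p_1$. For each of them, $\Sym^2V$ has ramification $(2,1)$ at all six ramification points of $V$. So there are infinitely many solutions, and no formula can be enumerative for all data in higher rank.
\end{rem}

\begin{rem}
Here is a check in rank 2, where
\[
\cH(\sigma_1+u\sigma_2)=\sigma_{11}+15u\,\sigma_{21}+u^2\left(95\sigma_1^2\sigma_{11}+10\sigma_{11}^2-185\sigma_1\sigma_{111}\right)+O(u^3).
\]
For $g=n=1$, $d=4$, $m=2$ and all $\lambda_i=(2)$, we get $N^{\vir}=210$. The solutions are spanned by sections with divisors $4p_1,4p_2,4p_3$. They correspond to the $15\cdot14$ ordered pairs of distinct non-zero $4$-torsion points.
\end{rem}

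\section{Pencils: Proof of Theorems \ref{main}, \ref{weighted} and \ref{existence}}\label{pencils}

Let $r=1$ and $m=3g$. Substitute $(y_1,y_2)=(q,q^{-1})$, and write $\CT$ for the constant term. Then $\sigma_{a-1}$ becomes $\chi_a$, and $D_1-D_2$ becomes $D$. The integral over $\Gr(2,d+1)$ of a class of top degree becomes
\[
\langle f\rangle=-\tfrac12\CT\left[(q-q^{-1})^2f\right].
\]
This is the multiplicity of the trivial representation in a virtual character $f$ of $SL_2$, and $\chi_a$ is the irreducible character of dimension $a$. Moreover,
\begin{equation}\label{H1}
\cH(F)=\frac{(DF)^2\,D^2F}{(q-q^{-1})^2}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Take $\lambda_i=(d_i-1)$. By \S\ref{enum} the solutions have no base points, so $N^g=N^{\vir}$. Since $\cH(F)^g$ is homogeneous of degree $3g=m$ in $F$, the term $\sigma_1$ of $F$ plays no role. The coefficient of $\prod_ju_j$ in $(DF)^{2g}(D^2F)^g$ is
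\[
g!\,(2g)!\,[z^g]\prod_{j>n}(D\chi_{d_j}+zD^2\chi_{d_j}).
\]
With Theorem \ref{allranks} and \eqref{H1}, this proves (a).

For (b), put $c=(q+q^{-1})/(q-q^{-1})$. The operators $D$ and $D^2$ multiply $q^a/(q-q^{-1})$ by $a-c$ and $(a-c)^2+c^2-1$, respectively. For signs $\epsilon\in\{\pm1\}^{n+3g}$, put $\epsilon\cdot\mathbf d=\sum\epsilon_id_i$ and
\[
Q_\epsilon(c)=[z^g]\prod_{j>n}\Big(\epsilon_jd_j-c+z\big((\epsilon_jd_j-c)^2+c^2-1\big)\Big).
\]
Then (a) becomes
\[
N^g=-\frac{g!\,(2g)!}{2}\sum_\epsilon\Big(\prod_i\epsilon_i\Big)\Res_{q=0}\frac{q^{\epsilon\cdot\mathbf d}\,Q_\epsilon(c)}{(q-q^{-1})^{5g+n-2}}\,\frac{dq}q.
\]
As $5g+n-2\ge1$, each form is regular at $0$ if $\epsilon\cdot\mathbf d\ge0$, and at $\infty$ if $\epsilon\cdot\mathbf d\le0$. By \eqref{num1} it is invariant under $q\mapsto-q$, so its residues at $1$ and $-1$ are equal. The residue theorem and the substitution $q=e^w$ give
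\begin{equation}\label{explicit}
N^g=g!\,(2g)!\sum_{\epsilon\cdot\mathbf d<0}\Big(\prod_i\epsilon_i\Big)\Res_{w=0}\frac{e^{(\epsilon\cdot\mathbf d)w}\,Q_\epsilon(\coth w)}{(2\sinh w)^{5g+n-2}}\,dw.
\end{equation}
The polynomial $Q_\epsilon$ has total degree at most $4g$ in $c$ and the $d_j$. So each residue is a polynomial in the $d_i$ of degree at most $4g+(5g+n-2)-1$.\qed

\begin{rem}
If $n=0$ and all $d_j=a$, the number of maps with unlabeled ramification points is $\langle\cH(\chi_a)^g\rangle$. With $t=q+q^{-1}$ we have $\cH(\chi_3)=16t^2(t^2-2)$, which gives the alternating Catalan numbers of \cite{fmnp}. Next, $\cH(\chi_4)=81\chi_8+144\chi_6+114\chi_4+16\chi_2$. So a general curve of genus 2 has $81^2+144^2+114^2+16^2=40549$ maps of degree 8 with six ramification points of index 4.
\end{rem}

\subsection{Proof of Theorem \ref{weighted}}
The number of standard tableaux of shape $\lambda$ is the coefficient of $\sigma_\lambda$ in $\sigma_1^{|\lambda|}$. The formula of Theorem \ref{allranks} is linear in each $\sigma_{\lambda_i}$, and every solution has ramification exactly $\lambda_i$ at $p_i$. Hence $\widetilde N^g$ is obtained from Theorem \ref{main}(a) by replacing $\chi_a$ with $t^{a-1}$, where $t=q+q^{-1}$. We have
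\[
Dt^{a-1}=(a-1)t^{a-2}(q-q^{-1}),\qquad D^2t^{a-1}=(a-1)t^{a-2}\Big(t+(a-2)\frac{t^2-4}t\Big).
\]
Using \eqref{num1}, we find
\begin{align*}
\widetilde N^g&=g!\,(2g)!\prod_{j>n}(d_j-1)\Big\langle t^{2d-g-2}\,[z^g]\prod_{j>n}\Big(1+zt+z(d_j-2)\frac{t^2-4}t\Big)\Big\rangle\\
&=g!\,(2g)!\prod_{j>n}(d_j-1)\sum_{l=0}^g\binom{3g-l}{g-l}\mathsf e_l\,\big\langle t^{2d-2-2l}(t^2-4)^l\big\rangle.
\end{align*}
If $l\le g$ and $\mathsf e_l\neq0$, then $l\le\sum_{j>n}(d_j-2)\le2d-2-g$, so $l\le d-1$. The Beta integral gives
\[
\big\langle t^{2a}(t^2-4)^l\big\rangle=(-1)^l\frac{(2a)!\,(2l+1)!}{a!\,l!\,(a+l+1)!}\qquad(a\ge0).
\]
Substituting $a=d-1-l$ completes the proof.\qed

\subsection{Proof of Theorem \ref{existence}}
The condition in (a) is clearly necessary. Assume that all $d_i\le d$.

First let $g=n=1$. The count is symmetric in the four $d_i$, so assume $d_1\ge d_2\ge d_3\ge d_4$. By the invariance under $d_i\mapsto d+2-d_i$ \cite[Theorem 1.4]{lian}, we may also assume $d_1+d_4\le d_2+d_3$. In this range, the second explicit formula of \cite[\S4.4]{lian} factors as
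\[
N^1=\frac{d_4(d_4^2-1)}{1680}\Big(35\Theta-14(d_4^2-4)\Sigma+(d_4^2-4)(d_4^2+12)\Big),
\]
where $\Sigma=d_1^2+d_2^2+d_3^2$ and $\Theta=\big((d_1+d_2)^2-d_3^2\big)\big(d_3^2-(d_1-d_2)^2\big)$. The two factors of $\Theta$ are at least $\Sigma$ and $d_4^2$, respectively. Hence $N^1>0$.

Now let $g$ and $n$ be arbitrary. For $a,b,c\ge2$, the coefficient of $u_1u_2u_3$ in $\cH(u_1\chi_a+u_2\chi_b+u_3\chi_c)$ is
\begin{equation}\label{handle}
\frac{2D(D\chi_a\,D\chi_b\,D\chi_c)}{(q-q^{-1})^2}=\sum_{e\ge1}\CT\left[D\chi_e\,D\chi_a\,D\chi_b\,D\chi_c\right]\chi_e.
\end{equation}
The equality follows by pairing with $\chi_e$ and integrating by parts. The coefficient of $\chi_e$ is zero if $e=1$ or $e+a+b+c$ is odd, and is $N^1_{e,a,b,c}\ge0$ otherwise. Put $h=a+b+c-4$. By the genus 1 case, the coefficient is positive when
\begin{equation}\label{range}
e\equiv h\pmod2,\qquad\max\big(2,\ 2\max(a,b,c)-h\big)\le e\le h.
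\end{equation}

By Theorem \ref{allranks}, $N^g$ is a sum over the distributions of the moving points into $g$ triples. Each term is $\langle\,\cdot\,\rangle$ applied to $\prod_{i\le n}\chi_{d_i}$ times $g$ factors of the form \eqref{handle}, and so is non-negative. Fix one distribution, with associated numbers $h_1,\ldots,h_g$. It suffices to choose $e_1,\ldots,e_g$ satisfying \eqref{range} such that $\langle\prod_{i\le n}\chi_{d_i}\prod_l\chi_{e_l}\rangle>0$. By the Clebsch--Gordan rule, this holds if the numbers $d_i-1$ and $e_l-1$ have even sum and none exceeds the sum of the others.

By \eqref{num1}, we have $\sum_{i\le n}(d_i-1)+\sum_l(h_l-1)=2d-2$. If all $h_l\le d$, take $e_l=h_l$. Otherwise, say $h_1>d$, and take $e_1=2d-h_1$ and $e_l=h_l$ for $l>1$. Then $e_1-1$ is the sum of the other numbers, which is positive because $2g-2+n>0$. The remaining inequalities in \eqref{range} for $e_1$ follow from $\max(a,b,c)\le d<h_1$. This proves (a).

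For (b), put $\nu=n+3g$. By (a), $P$ is the set of integer vectors for which $d=\frac12(\sum d_i-n-5g+2)$ is an integer and $2\le d_i\le d$ for all $i$. It is stable under adding $\mathbf e_i+\mathbf e_j$ for $i\ne j$. So the recession cone of its closed convex hull is
\[
\Big\{w\in\mathbb R^\nu:\ 0\le w_i\le\tfrac12\textstyle\sum_jw_j\ \text{ for all }i\Big\},
\]
whose extreme rays are spanned by the $\mathbf e_i+\mathbf e_j$. A facet $w_i=0$ contains $\binom{\nu-1}2$ extreme rays, while a facet $2w_i=\sum w_j$ contains $\nu-1$. These numbers differ for $\nu\ge5$. Hence the linear part of an affine symmetry of $P$ permutes the facets $w_i=0$. After composing with a permutation, the symmetry has the form $d_i\mapsto\alpha_id_i+\beta_i$ with $\alpha_i>0$. Each coordinate takes exactly the values $2,3,4,\ldots$ on $P$, so $\alpha_i=1$ and $\beta_i=0$.\qed

\end{document}
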